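# Low-temperature free energy of a charged particle in an arbitrary confining potential and magnetic field, coupled to a heat bath at any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the low-temperature free energy of a charged quantum particle that moves in an anharmonic confining potential and a possibly nonuniform magnetic field, and is coupled to an oscillator bath through coordinates or momenta. The coupling may have any strength, and the bath may be sub-Ohmic, Ohmic or super-Ohmic. We prove that if the ground-state polarizability is finite, the residual entropy is the logarithm of an integer, and the leading thermal correction depends on the particle only through its static susceptibility. This gives a universal Wilson ratio. For every potential, field and coupling, the condition holds at almost every value of a static bias. The residual entropy then vanishes in zero magnetic field, and its vanishing is stable under small changes of the model. For momentum coupling, we extend the low-temperature law of Gupta and Bandyopadhyay to anharmonic potentials, find the first power of the temperature that depends on the potential, and correct their harmonic formula.

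## 1. Introduction

Take a charged quantum particle held by a potential $V(\mathbf r)$, subject to a magnetic field, and in contact with a bath of harmonic oscillators. Its free energy is defined as that of the whole system minus that of the uncoupled bath. It can be computed exactly when the equations of motion are linear. Josephson circuits, quantum dots and tunnelling defects, however, are anharmonic and often strongly damped.

We set $\hbar=k_B=1$, absorb $e/c$ into the vector potential, and write $\boldsymbol\pi=\mathbf p-\mathbf A(\mathbf r)$. Coupling through the momenta is described by

$$
H_0=\frac{\boldsymbol\pi^2}{2m}+V(\mathbf r)+\sum_j\Big[\frac{(\mathbf p_j-g_j\boldsymbol\pi)^2}{2m_j}+\frac12m_j\omega_j^2\mathbf q_j^2\Big],\tag{1}
$$

and coupling through the coordinates by

$$
H[\mu]=\frac{\boldsymbol\pi^2}{2M}+V(\mathbf r)+\sum_j\omega_j(\mathbf a_j-\gamma_j\mathbf r)^\dagger\cdot(\mathbf a_j-\gamma_j\mathbf r),\qquad\gamma_j^2=\frac{\mu_j}{2\omega_j}.\tag{2}
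$$

Here the $\mathbf a_j$ are annihilation operators. The measure $\mu=\sum_j\mu_j\delta_{\omega_j}$ is related to the usual spectral density by $\mu(d\omega)=(2/\pi)J(\omega)\,d\omega/\omega$, and continuous spectra are allowed. Throughout, $V$ is continuous, $\mathbf A$ is continuously differentiable, and for some $v,s>0$,

$$
V(\mathbf r)\ge v\,\mathbf r^2-C,\qquad\mu((0,\omega])\le C\min(1,\omega^s).\tag{3}
$$

The Ohmic case is $s=1$. The letters $C,c$ denote positive constants whose values may change from line to line.

For a harmonic potential, Ford, Lewis and O'Connell [1] found the exact free energy, and Ref. [2] included a uniform field. Gupta and Bandyopadhyay [3] treated the model (1) with a harmonic potential and a uniform field, and verified the third law for a power-law bath. Further results on damped oscillators [4–8] also rest on linearity.

For the dissipative two-state system, the low-temperature specific heat is proportional to the static susceptibility. This generalized Wilson ratio was obtained from path-integral series [9], the Bethe ansatz [10] and projection operators [11]. Rigorous work on that system has concentrated on ground states [12–14]. In particular, Hasler, Hinrichs and Siebert [13] derived the existence of a ground state from a susceptibility bound similar to the condition used below. For impurities in conformal field theories, the entropy is monotone [15] and has a finite limit [16], but those theorems do not determine the limit or the approach to it. We know of no proof of the low-temperature law for a general potential, even without a magnetic field.

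In this paper we give such a proof. Let $E(\mathbf f)$ be the zero-temperature free energy of the model (2) when $-\mathbf f\cdot\mathbf r$ is added to $V$. We say that the *polarizability is finite* if, for some vector $\bar{\mathbf r}$ and all small $\mathbf f$,

$$
E(\mathbf f)\ge E(0)-\bar{\mathbf r}\cdot\mathbf f-C\mathbf f^2.\tag{4}
$$

Under this condition we show that

$$
F(T)=E(0)-T\ln n-\frac{\chi_0}{\pi}\int_0^\infty\frac{J(\omega)\,d\omega}{e^{\omega/T}-1}+O(T^{1+s+\delta}).\tag{5}
$$

Here $n$ is a positive integer, $\delta>0$, and $\chi_0$ is the zero-temperature limit of the trace of the static susceptibility of the *coupled* particle. We assume no weak coupling, convexity, symmetry or spectral gap. Moreover, Eq. (4) holds automatically once $V$ is tilted by almost any constant force.

Section 2 gives the partition function and reduces the model (1) to the model (2). Section 3 derives Eq. (5). Section 4 establishes when Eq. (4) holds and when $n=1$. Section 5 evaluates the result for power-law spectra, and Section 6 concludes.

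## 2. Partition function

### 2.1 Coordinate coupling

Let $\beta=1/T$, $Z_B=\prod_j(1-e^{-\beta\omega_j})^{-3}$ and $Z(\beta,\mathbf f)={\rm Tr}\,e^{-\beta(H[\mu]-\mathbf f\cdot\mathbf r)}/Z_B$. The Feynman–Kac–Itô formula [17] and Gaussian integration over the bath give

$$
Z(\beta,\mathbf f)=\int dW[\mathbf r]\,\exp\Big\{i\oint\mathbf A\cdot d\mathbf r-\int_0^\beta(V-\mathbf f\cdot\mathbf r)\,d\tau-\frac\beta2\sum_\xi K(\xi)|\mathbf r_\xi|^2\Big\},\tag{6}
$$

$$
K(\xi)=\int\mu(d\omega)\frac{\xi^2}{\xi^2+\omega^2}.\tag{7}
$$

Here $dW$ is the Wiener measure on closed paths for mass $M$, the sum is over $\xi\in2\pi T\mathbb Z$, and $\mathbf r_\xi=T\int_0^\beta\mathbf r(\tau)e^{i\xi\tau}d\tau$.

Equation (6) defines $Z$ for every measure of finite total mass $\|\mu\|$, and also for complex, time-dependent forces. By dominated convergence, it is the limit of the values for finite baths. We put $F=-T\ln Z$ and $\chi=-\nabla_{\mathbf f}^2F$. An omitted force is zero. The function $F$ is concave in $\mathbf f$.

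### 2.2 Momentum coupling

We use a change of variables of the kind introduced for velocity coupling in Ref. [18]. Define

$$
\sigma=\sum_j\frac{g_j^2}{m_j}\delta_{\omega_j},\qquad\frac1{m_{\rm r}}=\frac1m+\|\sigma\|,\qquad c_j=\frac{m_{\rm r}g_j}{m_j}.
$$

The point transformation $\mathbf x_j=\mathbf q_j+c_j\mathbf r$ leaves $\mathbf r$, $V$ and $\mathbf A$ unchanged, and sends $\boldsymbol\pi-\sum_jc_j\mathbf p_j$ to $\boldsymbol\pi$. Completing the square in Eq. (1), we get

$$
H_0=\frac{\boldsymbol\pi^2}{2m_{\rm r}}+V+\frac12\sum_{jk}\mathsf P_{jk}\,\mathbf p_j\cdot\mathbf p_k+\frac12\sum_j\mathsf U_{jj}(\mathbf x_j-c_j\mathbf r)^2,\tag{8}
$$

where $\mathsf P_{jk}=\delta_{jk}/m_j-c_jc_k/m_{\rm r}$ and $\mathsf U={\rm diag}(m_j\omega_j^2)$. The matrix $\mathsf P$ is positive definite because $\sum_jm_jc_j^2/m_{\rm r}=1-m_{\rm r}/m<1$.

Passing to the normal modes of $\mathsf P$ and $\mathsf U$ therefore gives the model (2), up to zero-point energies, with $M=m_{\rm r}$ and new frequencies $\Omega_j$. Its kernel is $K(\xi)=c^{\sf T}(\mathsf U^{-1}+\mathsf P/\xi^2)^{-1}c$. The determinant and inversion formulas for a rank-one perturbation yield

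$$
\prod_j\frac{\xi^2+\Omega_j^2}{\xi^2+\omega_j^2}=G(i\xi)\equiv1-m_{\rm r}\int\frac{\omega^2\sigma(d\omega)}{\xi^2+\omega^2},\qquad K(\xi)=m_{\rm r}\xi^2\Big[\frac1{G(i\xi)}-1\Big].\tag{9}
$$

The function $G$ is the one that appears in Ref. [3]. The free energy of the model (1) is thus, exactly,

$$
F_0(T)=F(T)+F_G(T),\qquad F_G(T)=\frac{3T}2\sum_\xi\ln G(i\xi).\tag{10}
$$

The term $F_G$ accounts for the shift from $\omega_j$ to $\Omega_j$. It is independent of $V$, $\mathbf A$ and $\mathbf f$. These formulas pass to the limit for any finite $\sigma$ with finite second moment, since $\|\mu\|=m_{\rm r}^2\int\omega^2\sigma(d\omega)$. If both kinds of bath are present, their measures $\mu$ add. It remains to study $F$.

## 3. Equilibrium free energy

The computation has four steps.

1. We bound $\ln Z+\beta E$ by a power of $\ln\beta$.
2. We use this bound and Eq. (4) to show that the modes below a small frequency $\Lambda$ are a small perturbation for $\Lambda^{-1}\ll\beta\ll\Lambda^{-1-s}$.
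3. We deduce the low-lying spectrum of the system without those modes from its partition function in this window.
4. We restore the slow modes to second order.

Several ingredients are borrowed. Infrared cutoffs are standard in the construction of ground states [13, 14]. Gauss quadrature of a bath is analysed in Ref. [19], and compression to polylogarithmically many modes in Ref. [20]. Hölder's inequality for traces is used as in proofs of Gaussian domination [21]. The idea of treating slow thermal noise as a quasi-static force appears in the theory of tunnelling rates [22].

### 3.1 Preliminary estimates

This subsection uses only Eq. (3). Its inequalities are derived for finite baths and extend to general $\mu$ through Eq. (6).

#### 3.1.1 Dependence on the bath and on the force

For $\beta\ge1$ and real $\mathbf f$,

$$
e^{-C\beta(1+|\mathbf f|)}\le Z(\beta,\mathbf f)\le e^{C\beta(1+\mathbf f^2)}.\tag{11}
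$$

The lower bound is the Gibbs variational principle, applied to a fixed particle state times the thermal state of the free bath. The upper bound follows on dropping the phase and the kernel in Eq. (6).

The upper bound also holds with $V$ replaced by $V-v\mathbf r^2/2$. Convexity in the coefficient of $\mathbf r^2$ then gives $\langle\mathbf r^2\rangle\le C$ for bounded $\mathbf f$. These constants depend on the bath only through an upper bound on $\|\mu\|$.

Now interpolate linearly between two baths $\mu$ and $\mu'$. The derivative of $\ln Z$ along the interpolation is $-\frac\beta2\sum_\xi(K'-K)\langle|\mathbf r_\xi|^2\rangle$. Although the weight in Eq. (6) is complex, each $\langle|\mathbf r_\xi|^2\rangle$ is nonnegative by its spectral representation. Their sum is $\langle\mathbf r^2\rangle$. Hence, for bounded real $\mathbf f$,

$$
|\ln Z_\mu-\ln Z_{\mu'}|\le C\beta\sup_\xi|K(\xi)-K'(\xi)|.\tag{12}
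$$

For a continuous complex force $\boldsymbol\phi(\tau)$, we also have

$$
|Z(\beta,\boldsymbol\phi)|\le\exp\Big[\frac1\beta\int_0^\beta\ln Z\big(\beta,{\rm Re}\,\boldsymbol\phi(\tau)\big)\,d\tau\Big],\tag{13}
$$

where the forces on the right are static. Indeed, by Eq. (6), $Z_BZ(\beta,\boldsymbol\phi)$ is the limit of

$$
{\rm Tr}\prod_le^{-\Delta\tau(H-{\rm Re}\,\boldsymbol\phi(\tau_l)\cdot\mathbf r)}\,e^{i\Delta\tau\,{\rm Im}\,\boldsymbol\phi(\tau_l)\cdot\mathbf r}.
$$

Every second factor is unitary, so Hölder's inequality with exponent $\beta/\Delta\tau$ gives Eq. (13).

#### 3.1.2 Replacement of the bath by few modes

Let $0<\epsilon\le1/3$, and divide the frequency axis into intervals whose endpoints have ratio 2. Discard the intervals below $\epsilon^{1/s}$, and collapse a high-frequency tail of mass at most $\epsilon$ to one atom.

In each remaining interval, Gauss quadrature replaces $\mu$ by at most $N+1$ positive atoms with the same moments of $\omega^2$ up to order $N$. As a function of $\omega^2$, the integrand of Eq. (7) has a Taylor series about the midpoint that is dominated by $\sum_k(3/5)^k$, uniformly in $\xi$. Taking $N=O(\ln(1/\epsilon))$, we obtain a finite bath $\mu_\epsilon$ with

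$$
\sup_\xi|K-K_\epsilon|\le C\epsilon,\qquad0\le\ln Z_B(\beta)\le C\ln^3(1/\epsilon)\quad(\beta\ge1).\tag{14}
$$

The second bound holds because there are $O(\ln^2(1/\epsilon))$ modes below frequency 1, each contributing $O(\ln(1/\epsilon))$, while the higher modes contribute $O(N)$.

Let $E_1$ be the lowest eigenvalue of $H=H[\mu_\epsilon]-\mathbf f\cdot\mathbf r$, with $\mathbf f$ bounded. Equations (11) and (14) give $|E_1|\le C$ and, for $\beta\ge1$,

$$
1\le{\rm Tr}\,e^{-\beta(H-E_1)}\le{\rm Tr}\,e^{-(H-E_1)}\le e^{C\ln^3(1/\epsilon)}.\tag{15}
$$

Choose $\epsilon=1/\beta$. By Eq. (12), $F$ varies by at most $C\beta^{-1}\ln^3\beta$ when the inverse temperature ranges over $[\beta,2\beta]$. Summing over successive doublings shows that $E(\mathbf f)=\lim_{T\to0}F$ exists, and that

$$
|\ln Z(\beta,\mathbf f)+\beta E(\mathbf f)|\le C\ln^3\beta\qquad(\beta\ge3,\ \mathbf f\text{ bounded}).\tag{16}
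$$

#### 3.1.3 Temperature derivatives

We use the Landau–Kolmogorov inequality for supremum norms on a unit interval:

$$
\|y^{(k)}\|\le C\big(\|y\|+\|y\|^{1-k/k'}\|y^{(k')}\|^{k/k'}\big),\qquad0<k<k'.\tag{17}
$$

For $\beta\ge2$, Eq. (15) gives $\langle e^{\beta(H-E_1)/2}\rangle\le e^{C\ln^3(1/\epsilon)}$. The $k$th moment and cumulant of $\beta(H-E_1)$ are therefore $O(\ln^{3k}(1/\epsilon))$. The same holds for the free bath. Thus $\beta^k\partial_\beta^k\ln Z_{\mu_\epsilon}=O(\ln^{3k}(1/\epsilon))$ for $k\ge2$.

On $[\beta,2\beta]$, rescaled to unit length, take $\epsilon_i=2^{-i}/\beta$. Successive approximations to $\ln Z$ differ by $O(2^{-i})$. By Eq. (17) with $k'=2k$, their $k$th derivatives differ by $O(2^{-i/2}(i+\ln\beta)^{3k})$, which is summable in $i$. Hence $\ln Z$ is smooth for $\beta>3$, and

$$
|\beta^k\partial_\beta^k\ln Z|\le C_k\ln^{3k}\beta,\qquad k\ge2.\tag{18}
$$

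### 3.2 Removal of the slow modes

Now assume Eq. (4), and shift the origin so that $\bar{\mathbf r}=0$. This preserves the form of Eq. (6), since $K(0)=0$. We use Eqs. (4) and (16) for small $\mathbf f$, and Eq. (11) otherwise, to get

$$
\ln Z(\beta,\mathbf f)\le\ln Z(\beta,0)+L+L\beta\mathbf f^2\qquad\text{for all real }\mathbf f,\tag{19}
$$

with $L=C\ln^3\beta$.

Let $\Lambda\to0$ and $\ell=\ln(1/\Lambda)$. We write $\tilde O(x)$ for a quantity bounded by $\ell^Cx$, and work in the window

$$
\beta_1\equiv\ell^2/\Lambda\ \le\ \beta\ \le\ \beta_2\equiv\ell^{-21}\Lambda^{-1-s},\qquad u\equiv\beta\Lambda^{1+s}.\tag{20}
$$

This subsection needs only that Eq. (19) hold at the given $\beta$ with $L\le C\ell^4$. We enlarge $L$ to $\ell^5$, so that $L^4u\le1/\ell$.

Split $\mu=\mu_<+\mu_>$ at $\Lambda$. Discretize $\mu_>$ as above, starting the intervals at $\Lambda$ and taking $\epsilon=\Lambda^{20(1+s)}$. This preserves the total mass and changes $\ln Z$ by $O(\beta\epsilon)$ for bounded $\mathbf f$.

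The change in $\chi$ is also small. By Eq. (13) and $|\nabla_{\mathbf f}\ln Z|\le C\beta$, the ratio $Z(\beta,\mathbf f)/Z(\beta,0)$ is bounded for complex $|\mathbf f|\le2/\beta$. The third derivatives of $\ln Z$ in the real variable $\beta\mathbf f$ are therefore bounded for $|\beta\mathbf f|\le1$. Equation (17) then shows that $\chi$ changes by $O(\beta(\beta\epsilon)^{1/3})$.

Both changes are $O(\Lambda^{5(1+s)})$, which is smaller than every error retained below, and Eq. (19) survives with the enlarged $L$. We may thus regard $\mu_>$ as finite. Define

$$
H_\Lambda=H[\mu_>]+\tfrac12\|\mu_<\|\mathbf r^2,\qquad Y(\beta)={\rm Tr}\,e^{-\beta H_\Lambda}.\tag{21}
$$

Let $Z_\Lambda$, $\chi_\Lambda$ and $\psi(\tau)=\langle\mathbf r(\tau)\cdot\mathbf r(0)\rangle$ be the reduced partition function, susceptibility and imaginary-time correlation of $H_\Lambda$. Its bath has $\ln Z_B\le C\ell e^{-\ell^2}$ in the window, so $\ln Z_\Lambda$ and $\ln Y$ agree to all orders in $\Lambda$.

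A Hubbard–Stratonovich transformation in Eq. (6) gives

$$
Z(\beta,\mathbf f)=\mathbb E\,Z_\Lambda(\beta,\mathbf f+\boldsymbol\phi).\tag{22}
$$

The components of $\boldsymbol\phi$ are independent, real, centred periodic Gaussian processes with continuous paths. For $0\le\tau\le\beta$, their covariance is

$$
\mathcal D(\tau)=\mathcal D_0(\tau)+\theta(\tau),\qquad\mathcal D_0=\frac12\int\mu_<(d\omega)\,\omega e^{-\omega\tau},\qquad\theta=\int\mu_<(d\omega)\frac{\omega\cosh\omega\tau}{e^{\beta\omega}-1}.\tag{23}
$$

We have $0\le\mathcal D\le C\Lambda^{1+s}$. Hence $\|\boldsymbol\phi\|^2\equiv\int_0^\beta|\boldsymbol\phi|^2d\tau$ has mean at most $Cu$. Since $\boldsymbol\phi$ is Gaussian, $\mathbb E\|\boldsymbol\phi\|^{2k}\le C_ku^k$ and $\mathbb E\,e^{4L^2\|\boldsymbol\phi\|^2}\le2$.

The coupling to the slow modes has zero mean in the decoupled thermal state. The Peierls–Bogoliubov inequality therefore gives $Z_\Lambda(\beta,\mathbf f)\le Z(\beta,\mathbf f)$ for real static $\mathbf f$. Put

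$$
\Phi(\boldsymbol\phi)=\frac{Z_\Lambda(\beta,\boldsymbol\phi)}{Z_\Lambda(\beta,0)},\qquad\Delta=\ln\frac{Z(\beta,0)}{Z_\Lambda(\beta,0)}\ge0.
$$

Equation (19) implies $\ln\Phi(\mathbf f)\le\Delta+L+L\beta\mathbf f^2$. Since $\ln\Phi$ is convex and vanishes at zero,

$$
\ln\Phi(\mathbf f)\le\frac1L\ln\Phi(L\mathbf f)\le\frac\Delta2+1+L^2\beta\mathbf f^2.
$$

Inserting this into Eqs. (13) and (22) gives $e^\Delta\le2e^{\Delta/2+1}$, so that $\Delta\le4$. We conclude that, for every continuous complex force,

$$
|\Phi(\boldsymbol\phi)|\le\exp\big(3+L^2\|\boldsymbol\phi\|^2\big).\tag{24}
$$

Apply Cauchy's estimate to the entire function $z\mapsto\Phi(z\boldsymbol\phi)$. Its term of order $k$ is at most $C(L\|\boldsymbol\phi\|)^k$. The remainder after the cubic term is at most $C(L\|\boldsymbol\phi\|)^4e^{L^2\|\boldsymbol\phi\|^2}$: sum the series if $L\|\boldsymbol\phi\|\le1/2$, and use Eq. (24) otherwise. Odd terms average to zero. Using also the symmetry $\tau\to\beta-\tau$, we get

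$$
\ln Z(\beta)=\ln Y(\beta)+Q+O(L^4u^2),\qquad Q=\beta\int_0^{\beta/2}\mathcal D(\tau)\psi(\tau)\,d\tau=O(L^2u).\tag{25}
$$

The same expansion about a complex static force with $|\mathbf f|\le c/(L\sqrt\beta)$ gives $Z(\beta,\mathbf f)/Z_\Lambda(\beta,0)=\Phi(\mathbf f)+O(L^2u)$. For small $c$, we have $|\Phi(\mathbf f)-1|\le1/4$ on this ball, so logarithms may be taken. Cauchy's estimates for the second derivatives of $\ln(Z/Z_\Lambda)$ and of $\Phi$ give, respectively,

$$
\chi(T)=\chi_\Lambda(T)+O(L^4u),\qquad\int_0^\beta\psi(\tau)\,d\tau\le CL^2.\tag{26}
$$

### 3.3 Low-lying levels

Let $E_1\le E_2\le\dots$ be the eigenvalues of $H_\Lambda$, with eigenvectors $\Psi_i$ and weights $p_i=e^{-\beta E_i}/Y$. Define

$$
R(\beta)=2\ln Z(\beta)-\ln Z(2\beta).
$$

For $\beta_1\le\beta\le\beta_2/2$, Eq. (25) gives

$$
R(\beta)=-\ln\sum_ip_i^2+O(L^2u).\tag{27}
$$

The first term on the right is nonnegative. It is also nonincreasing in $\beta$, since its derivative is $2\langle H_\Lambda\rangle_{2\beta}-2\langle H_\Lambda\rangle_\beta$.

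Given a large $\beta$, choose $\Lambda$ so that $\beta_1=\beta$. Then $R(\beta)\ge-o(1)$, and $R(\beta')\le R(\beta)+\tilde O(\beta^{-s})$ for $\beta\le\beta'\le2\beta$. The errors are summable over doublings. Hence $R$ has a finite nonnegative limit, which we call $\ln n$.

We now show that $n$ is an integer. Uniformly for $\beta_1\le\beta\le\beta_2/4$, Eq. (27) at $\beta$ and $2\beta$ gives $\sum_ip_i^2\to n^{-1}$ and $\sum_ip_i^4\to n^{-3}$. Therefore

$$
\sum_ip_i(np_i-1)^2(np_i+2)=n^3\sum_ip_i^4-3n\sum_ip_i^2+2\longrightarrow0.
$$

Levels with $np_i=1+o(1)$ thus carry total weight $1-o(1)$. Their number tends to $n$, so $n$ is an integer. They are the $n$ lowest levels, because all the other weights tend to zero.

Applying this at $\beta_1$ and at $\beta_2/4$, we find

$$
\sum_{j>n}e^{-\beta_1(E_j-E_1)}=o(1),\qquad E_n-E_1=\tilde O(\Lambda^{1+s}),\qquad E_{n+1}-E_n\ge\frac1{\beta_1}.\tag{28}
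$$

Next, write $\mathbf r_{ij}=\langle\Psi_i|\mathbf r|\Psi_j\rangle$. The spectral representation is

$$
\int_0^\beta\psi\,d\tau=\sum_{ij}|\mathbf r_{ij}|^2\frac{p_i-p_j}{E_j-E_i},
$$

where the quotient means $\beta p_i$ if $E_i=E_j$. Every quotient is at least $\beta\min(p_i,p_j)$. Equation (26) at $\beta_2/4$ therefore gives

$$
\sum_{i,j\le n}|\mathbf r_{ij}|^2=\tilde O(\Lambda^{1+s}),\qquad x_\Lambda\equiv\frac2n\sum_{i\le n<j}\frac{|\mathbf r_{ij}|^2}{E_j-E_i}=\tilde O(1).\tag{29}
$$

### 3.4 Free energy

Set $\alpha=s/(s+4)$ and $\delta_0=s/(s+2)$. Take $\beta\in[\beta_*,2\beta_*]$, where $\beta_*=\Lambda^{-1-\alpha}$. With this choice, both $u^2$ and $T^{2+s}\beta_1^2$ are $\tilde O(T^{s+\delta_0})$, and $u=O(T^{\delta_0})$.

The ratio $\beta/\beta_1$ now grows as a power of $1/\Lambda$. By Eq. (28), the total weight of the levels above the $n$th vanishes to all orders in $\Lambda$. If $\bar E_\Lambda$ is the mean of the $n$ lowest levels, then

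$$
\ln Y=\ln n-\beta\bar E_\Lambda+\tilde O(u^2),\qquad p_i=\frac1n+\tilde O(u)\quad(i\le n).\tag{30}
$$

Consider $\psi(\tau)=Y^{-1}\sum_{ij}|\mathbf r_{ij}|^2e^{-(\beta-\tau)E_i-\tau E_j}$ for $0\le\tau\le\beta/2$. Equation (2) gives $H_\Lambda\ge\boldsymbol\pi^2/2M+V$, and hence $\sum_j|\mathbf r_{ij}|^2\le C(1+E_i-E_1)$. The terms with $i>n$ therefore also vanish to all orders. By Eqs. (29) and (30),

$$
\psi(\tau)=[1+\tilde O(u)]\psi_0(\tau)+\tilde O(\Lambda^{1+s}),\qquad\psi_0(\tau)=\frac1n\sum_{i\le n<j}|\mathbf r_{ij}|^2e^{-\tau(E_j-E_i)}.\tag{31}
$$

The function $\psi_0$ does not depend on $\beta$. It satisfies

$$
\int_0^\infty\psi_0\,d\tau=\frac{x_\Lambda}2,\qquad\int_0^\infty\tau^2\psi_0\,d\tau\le\beta_1^2x_\Lambda,
$$

and its integral beyond $\beta/2$ vanishes to all orders. Equation (29) also gives $\beta|\langle\mathbf r\rangle|^2=\tilde O(u)$. Since $\chi_\Lambda=\int_0^\beta\psi\,d\tau-\beta|\langle\mathbf r\rangle|^2$, Eq. (26) becomes

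$$
\chi(T)=x_\Lambda+\tilde O(T^{\delta_0}).\tag{32}
$$

The same $x_\Lambda$ serves for all $\beta\in[\beta_*,2\beta_*]$, and $\beta_*$ may be any large number. Summing over doublings shows that $\chi(T)$ has a limit $\chi_0$. Both $\chi(T)$ and $x_\Lambda$ equal $\chi_0+\tilde O(T^{\delta_0})$.

This limit is positive. In the state $\Psi_1$ we have $\langle\boldsymbol\pi^2\rangle\le C$, so the uncertainty relation and Eq. (29) give $\sum_{j>n}|\mathbf r_{1j}|^2\ge c$. The sum rule $\sum_j(E_j-E_1)|\mathbf r_{1j}|^2=3/2M$ and the Schwarz inequality then give $c^2\le3nx_\Lambda/4M$.

It remains to evaluate $Q$. We have $\theta'(0)=0$ and, for $\tau\le\beta/2$, Eq. (3) gives

$$
0\le\theta''(\tau)\le\int\frac{\omega^3\mu(d\omega)}{2\sinh(\beta\omega/2)}\le CT^{3+s}.
$$

Replacing $\psi$ by $\psi_0$ in $Q$ costs $\tilde O(u^2)$. Replacing $\theta(\tau)$ by $\theta(0)$ then costs $\tilde O(T^{2+s}\beta_1^2)$. In $\theta(0)$, the measure $\mu_<$ may be replaced by $\mu$ with an exponentially small error. Therefore

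$$
Q=\beta\int_0^\infty\mathcal D_0\psi_0\,d\tau+\chi_0\Theta(\beta)+\tilde O(T^{s+\delta_0}),\qquad\Theta(\beta)=\frac\beta2\int\frac{\omega\,\mu(d\omega)}{e^{\beta\omega}-1}=O(T^s).\tag{33}
$$

Define $X(\beta)=\ln Z+\beta E(0)-\ln n-\chi_0\Theta(\beta)$. By Eqs. (25), (30) and (33), $X/\beta$ is constant on $[\beta_*,2\beta_*]$ up to $\tilde O(T^{1+s+\delta_0})$. By Eq. (16), $X/\beta\to0$. Another sum over doublings gives $X=\tilde O(T^{s+\delta_0})$.

Finally, Eq. (18) and $\beta^k\Theta^{(k)}=O(T^s)$ give $\beta^{k'}X^{(k')}=\tilde O(1)$ for every $k'\ge2$. Taking $k'$ large in Eq. (17), we get $\beta^kX^{(k)}=O(T^{s+\delta})$ for every $k$ and every $\delta<\delta_0$. We have proved the following.

**Main result.** *Assume Eqs. (3) and (4). There are an integer $n\ge1$ and a number $0<\chi_0<\infty$ such that, for every $\delta<s/(s+2)$, one has $\chi(T)=\chi_0+O(T^\delta)$ and*

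$$
F(T)=E(0)-T\ln n-\frac{\chi_0}2\int\frac{\omega\,\mu(d\omega)}{e^{\omega/T}-1}+O(T^{1+s+\delta}).\tag{34}
$$

*For every $k$, the $k$th temperature derivative of the remainder is $O(T^{1+s+\delta-k})$.*

This is Eq. (5). The bound on derivatives makes it a statement about the entropy and the specific heat as well.

## 4. Range of validity and the third law

### 4.1 Almost every bias

The function $E(\mathbf f)$ is finite and concave on $\mathbb R^3$. By Alexandrov's theorem [23], such a function has a second-order Taylor expansion at Lebesgue-almost every point. Hence, *for every $V$, $\mathbf A$ and $\mu$ satisfying Eq. (3), and for almost every $\mathbf f$, Eqs. (4) and (34) hold for the potential $V-\mathbf f\cdot\mathbf r$.*

### 4.2 Zero magnetic field

We show that *Eq. (4) implies $n=1$ when $\mathbf A=0$.* The Perron–Frobenius theorem alone does not suffice, because the levels could merge as $\Lambda\to0$.

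Suppose that $n\ge2$. Take $\Psi_1$ and $\Psi_2$ real in the position representation. By continuity along a path from $\Psi_1$ to $-\Psi_1$, their span contains a real unit vector $\Psi$ whose positive and negative parts $\Psi_\pm$ have equal norms. Comparing the expectations of $e^{-(H_\Lambda-E_1)}$ in $|\Psi|$ and in $\Psi$, we get

$$
4\langle\Psi_+|e^{-(H_\Lambda-E_1)}|\Psi_-\rangle\le E_2-E_1\longrightarrow0.
$$

Write $H_\Lambda=H_1+H_I$, where $H_I$ is the bilinear coupling and

$$
H_1=h+\sum_j\omega_j\mathbf a_j^\dagger\cdot\mathbf a_j,\qquad h=\frac{\mathbf p^2}{2M}+V+\frac12\|\mu\|\mathbf r^2.
$$

The operator $h$ is independent of $\Lambda$, and $H_1-H_I$ is unitarily equivalent to $H_\Lambda$. The Schwarz inequality in the Feynman–Kac integral gives

$$
\langle\Psi_+|e^{-H_1}|\Psi_-\rangle^2\le\langle\Psi_+|e^{-H_1-H_I}|\Psi_-\rangle\,\langle\Psi_+|e^{-H_1+H_I}|\Psi_-\rangle\longrightarrow0.\tag{35}
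$$

We will contradict this by bounding the left side away from zero.

First, as in Ref. [13], we bound the number of slow quanta. The commutator of $\mathbf a_j$ with $H_\Lambda$ gives, for $i\le n$,

$$
\|\mathbf a_j\Psi_i\|^2=\frac{\mu_j\omega_j}2\sum_k\frac{|\mathbf r_{ki}|^2}{(E_k-E_i+\omega_j)^2}\le C\mu_j.
$$

For $k>n$ we used $(x+\omega)^2\ge4x\omega$ and $x_\Lambda\le C$. For $k\le n$ we used Eqs. (28) and (29) with $\omega_j\ge\Lambda$. The mean number of quanta in $\Psi$ below a fixed frequency $\omega_*$ is thus at most $C\omega_*^s$. Also $\langle\Psi|H_1|\Psi\rangle\le C$, because Eqs. (2) and (3) imply $H_1\le C(H_\Lambda+C)$.

Next, divide wave functions by the ground state of $H_1$. Up to a fixed factor, $e^{-H_1}$ becomes the unit-time transition operator of a stationary Markov process. In this process the particle and the oscillators are independent. Let $y$ denote the oscillators below $\omega_*$, and $z$ all the other coordinates. The bound on slow quanta gives $\|\Psi-\mathbb E_y\Psi\|^2\le C\omega_*^s$.

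Fix $\omega_*$ small. By Chebyshev's inequality, there is a set of "good" $y$, of probability at least $3/4$, on which the section $\Psi(y,\cdot)$ has bounded energy and lies within $1/10$ of $\mathbb E_y\Psi$. Its positive and negative parts then have norms between $1/2$ and $2$.

The squares of these sections are uniformly integrable. Indeed, bounded energy lets us approximate them uniformly in $L^2$ using finitely many eigenfunctions of $h$ and boundedly many quanta. A polynomial $P$ of degree $k$ in any number of Gaussian variables obeys $\|P\|_4\le3^{k/2}\|P\|_2$ [24], which gives the claim. Hence, for good $y$, both sets

$$
\{z:\ \pm\Psi(y,z)\ge c,\ |\mathbf r|\le C\}
$$

have probability at least $c$, with constants independent of $\Lambda$.

The process $z$ connects any two such sets in unit time with probability bounded below. For the particle, the transition density is positive and continuous on the ball $|\mathbf r|\le C$. For the oscillators, we use Borell's reverse hypercontractivity [25]. For standard Gaussian vectors $\mathbf w,\mathbf w'$ whose coordinate pairs are independent, with correlations in $[0,\varrho]$, it states that

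$$
\mathbb P(\mathbf w\in\mathcal A,\ \mathbf w'\in\mathcal B)\ge[\mathbb P(\mathcal A)\mathbb P(\mathcal B)]^{1/(1-\varrho)}.
$$

We apply it with $\varrho=e^{-\omega_*}$ to the slices of the two sets at fixed particle positions.

Finally, $y$ is good at both times with probability at least $1/2$. Thus $\langle\Psi_+|e^{-H_1}|\Psi_-\rangle\ge c$, which contradicts Eq. (35). Hence $n=1$.

### 4.3 Stability

Consider models $(V_t,\mathbf A_t,\mu_t)$ that satisfy Eq. (3) with common constants. As $t\to0$, let $V_t\to V$ locally uniformly, $\mathbf A_t\to\mathbf A$ locally in $C^1$, and $K_t\to K$ pointwise. We show that *if the limiting model satisfies Eq. (4) with $n=1$, then so does the model $t$ for all small $t$.*

Take $\bar{\mathbf r}=0$ in the limiting model. By Eq. (6), $Z_t\to Z$ at fixed $\beta$, together with its $\mathbf f$-derivatives and locally uniformly in $\mathbf f$. The constant in Eq. (16) is uniform in $t$, so $E_t\to E$ locally uniformly too.

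We prove by induction on $k\ge k_0$ that, for $|\mathbf f|\le\rho_k\equiv\rho(1+1/k)$,

$$
\chi_t(T=2^{-k},\mathbf f)\le\chi_0+1-\frac1k,\qquad R_t(\beta=2^i,\mathbf f)\le\frac1{10}\quad(k/2\le i\le k).\tag{36}
$$

Choose first $k_0$ large, then $\rho$ small, and then $t$ small. By continuity, Eq. (36) holds at $k_0$, and $|E_t-E|\le\rho^2$ on the unit ball. The constants below do not depend on $k_0$, $\rho$ or $t$.

Assume Eq. (36) at $k$, and let $|\mathbf f|\le\rho_{k+1}$. For $|\mathbf h|\le1/2$, we claim that

$$
2E_t(\mathbf f)-E_t(\mathbf f+\mathbf h)-E_t(\mathbf f-\mathbf h)\le Ck^32^{-k}+Ck^4\mathbf h^2.\tag{37}
$$

If $|\mathbf h|\le\rho_k-\rho_{k+1}$, this follows from Eqs. (16) and (36). Otherwise $\rho\le2k^2|\mathbf h|$. In that case $E(0)-C\mathbf f^2\le E(\mathbf f)\le E(0)$ bounds the left side by $C(\rho^2+\mathbf h^2)$, which again gives Eq. (37).

By concavity, the left side of Eq. (37) bounds the distance of $E_t(\mathbf f+\mathbf h)$ below a supporting plane at $\mathbf f$. Absorb $\mathbf f$ into the potential, and shift the origin to make that plane horizontal. The shift is uniformly bounded. Equations (11) and (16) then give Eq. (19) with $L=Ck^4$ for all $3\le\beta\le2^{k+2}$.

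Choose $\Lambda$ by $\ell^4/\Lambda=2^k$, so that Section 3.2 applies for $\beta_1\le\beta\le2^{k+2}$. Some $2^i$ with $k/2\le i\le k$ lies in $[\beta_1,2\beta_1]$. At this inverse temperature, Eqs. (27) and (36) give $p_1\ge\sum_jp_j^2\ge e^{-1/9}$, and hence

$$
\sum_{j>1}e^{-2\beta_1(E_j-E_1)}\le e^{-1}.
$$

For $\beta\ge2^k=\ell^2\beta_1$, the excited states therefore have weight at most $e^{-\ell^2/2}$. As in Section 3.4, $\chi_\Lambda$ at $\beta=2^k$ and $2^{k+1}$ equals its ground-state value to all orders. By Eqs. (26) and (27), both the change of $\chi_t$ between these two temperatures and $R_t(2^{k+1},\mathbf f)$ are $O(k^C2^{-ks})$. For large $k_0$, this proves Eq. (36) at $k+1$.

Letting $k\to\infty$ bounds the second differences of $E_t$ near zero by $C\mathbf h^2$, which gives Eq. (4). It also gives $\ln n\le1/10$, so $n=1$.

### 4.4 Examples

The following models satisfy Eq. (4) with $n=1$ without any added bias.

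(i) *No coupling, with any $V$ and $\mathbf A$ that give a nondegenerate ground state.* This is ordinary analytic perturbation theory.

(ii) *A positive definite quadratic potential and a uniform field, with any bath.* A translation and a gauge transformation show that $E(\mathbf f)$ is quadratic. The operator $H_\Lambda$ is a sum of oscillators, so $E_{n+1}-E_1\le n(E_2-E_1)$. This contradicts Eq. (28) unless $n=1$.

(iii) *Zero field, with $V-\kappa\mathbf r^2/2$ convex for some $\kappa>0$, and any bath.* By the Brascamp–Lieb inequality [26], multiplying a Gaussian measure by a log-concave function cannot increase its covariance. Applied to Eq. (6), it gives $\chi(T,\mathbf f)\le3/\kappa$, and hence Eq. (4). Section 4.2 gives $n=1$.

By Section 4.3, Eq. (34) therefore holds with zero residual entropy in the following cases:

- arbitrary potentials and fields with a nondegenerate ground state, at weak coupling;
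- weakly anharmonic potentials, in a uniform field of any strength and at any coupling;
- uniformly convex potentials, in weak fields and at any coupling.

For an arbitrary potential in zero field, at any coupling, it holds with zero residual entropy on an open set of biases of full measure.

## 5. Explicit free energy for power-law spectra

In this section we assume Eq. (4).

### 5.1 Coordinate coupling

Let $J(\omega)\sim\eta\omega^s$ as $\omega\to0$. We differentiate Eq. (34) and use $\int_0^\infty x^s\,dx/(e^x-1)=\Gamma(s+1)\zeta(s+1)$. The entropy $S=-\partial_TF$ and the specific heat $C_V=T\partial_TS$ then obey

$$
S-\ln n\sim\frac{\eta\chi_0}\pi\Gamma(s+2)\zeta(s+1)T^s,\qquad\lim_{T\to0}\frac{C_V(T)}{\eta\,\chi(T)\,T^s}=\frac s\pi\Gamma(s+2)\zeta(s+1).\tag{38}
$$

The ratio is independent of the potential, the field, the mass and the high-frequency spectrum. For an Ohmic bath it equals $\pi/3$. With $\eta=M\gamma$ and $\chi_0=3/M\omega_0^2$, we recover the oscillator entropy $\pi\gamma T/3\omega_0^2$ per direction [5].

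### 5.2 Momentum coupling

Let $\sigma$ have density $\sim\sigma_0\omega^\nu$ at low frequencies, with $-1<\nu<1$, as in Ref. [3]. Put $\hat\sigma(\xi)=\int\sigma(d\omega)/(\xi^2+\omega^2)$, so that $G(i\xi)=(m_{\rm r}/m)(1+m\xi^2\hat\sigma)$.

The frequencies $\Omega_j$ and $\omega_j$ interlace. Hence there is a function $0\le\vartheta\le1$ with

$$
\ln G(i\xi)=-\int_0^\infty\frac{2\omega\vartheta(\omega)\,d\omega}{\xi^2+\omega^2},\qquad F_G(T)=-\frac32\int_0^\infty\vartheta(\omega)\coth\frac\omega{2T}\,d\omega.
$$

For a finite bath, $\vartheta$ is the indicator of the intervals $(\Omega_j,\omega_j)$. In general it is a weak limit of such indicators. As $\xi\to0$, Eq. (9) gives

$$
\int\frac{\omega^{-2}\mu(d\omega)}{\xi^2+\omega^2}=\frac{m^2\hat\sigma}{1+m\xi^2\hat\sigma}\sim m^2\hat\sigma,\qquad\int\frac{2\omega^{-1}\vartheta\,d\omega}{\xi^2+\omega^2}=\frac{\ln(1+m\xi^2\hat\sigma)}{\xi^2}\sim m\hat\sigma.
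$$

We apply the Tauberian theorem for Stieltjes transforms [27]. For a positive measure and $-1<\nu<1$, it states that a transform asymptotic to a multiple of $\xi^{\nu-1}$ determines the leading $\omega^{\nu+1}$ behaviour of the distribution function. Thus, after integration from zero, $\mu(d\omega)\sim m^2\sigma_0\omega^{\nu+2}d\omega$ and $\vartheta\sim m\sigma_0\omega^{\nu+1}/2$. In particular $s=\nu+3$. Equations (10) and (34) yield

$$
F_0(T)=F_G(T)+E(0)-T\ln n-\frac12m^2\sigma_0\chi_0\,\Gamma(\nu+4)\zeta(\nu+4)\,T^{\nu+4}\,[1+o(1)],\tag{39}
$$

$$
F_G(T)-F_G(0)\sim-\frac32m\sigma_0\,\Gamma(\nu+2)\zeta(\nu+2)\,T^{\nu+2}.\tag{40}
$$

In the notation of Ref. [3], $m\sigma_0=2b^{1-\nu}\cos(\nu\pi/2)/\pi\omega_0^2$, and Eq. (40) is the low-temperature law found there. That law comes entirely from the shift of the bath frequencies, and it persists for anharmonic potentials and nonuniform fields. Apart from $E(0)$ and $n$, the potential and the field first enter at order $T^{\nu+4}$, through $\chi_0$.

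We close with a correction to the harmonic formula of Ref. [3]. For $V=m\omega_0^2\mathbf r^2/2$ and a uniform field $B$, the determinant of the reduced equations of motion is

$$
{\rm Det}\,D(\omega)=\lambda(\lambda^2-\omega^2B^2G^2),\qquad\lambda=-m_{\rm r}\omega^2+m\omega_0^2G.
$$

Multiplied by $\prod_j(\omega_j^2-\omega^2)^3$, it is proportional to the characteristic polynomial of the whole system. Counting zeros and poles as in Ref. [1] gives

$$
F_0=-\frac1\pi\int_0^\infty d\omega\;T\ln\Big(2\sinh\frac\omega{2T}\Big)\,{\rm Im}\frac d{d\omega}\ln{\rm Det}\,D(\omega+i0).\tag{41}
$$

The formula in Ref. [3] contains a further term $\Delta_2F_0$, which should be absent. The logarithmic derivative is evaluated there without differentiating the explicit factor $G^2$. The omitted part is exactly the integrand of $\Delta_2F_0$, which is consequently counted twice in the final expression. This does not affect Eq. (40).

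## 6. Conclusions

We have shown that finite ground-state polarizability fixes the low-temperature free energy, entropy and specific heat of a damped charged particle. The result covers anharmonic potentials, nonuniform fields, every coupling strength and every bath exponent $s>0$, and it applies at almost every static bias. The residual entropy is the logarithm of an integer. It vanishes in zero field and in the open classes of models described in Section 4.

Three questions remain. Our result says nothing about the null set of biases at which Eq. (4) fails, where localized and critical behaviour can occur. We have not excluded $n>1$ in a general magnetic field. Finally, we do not claim that the exponent $s/(s+2)$ in the error term is optimal.
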